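\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\shX}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
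\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the optimal exponent for deep Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\shE$ be a vector bundle of rank $r$ on a smooth projective curve of
genus $g$ over a domain of finite type over $\ZZ$. Brenner and Kaid proved
that $\shE$ is generically semistable if it has Frobenius descents of depth
$e_n$ at closed points $\fop_n$ with $e_n-|\kappa(\fop_n)|^c\to\infty$, where
$c$ is of order $r^4g^6$. We show that the best possible exponent is of order
$r^2g$. For $r,g\geq2$ it lies between $\varepsilon r^2g-1$ and
$(r^2-1)(g-1)$, with an absolute constant $\varepsilon>0$. The same holds in
every relative dimension, with $g$ the sectional genus.
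\end{abstract}

\maketitle

\section{Introduction}

Let $R\supseteq\ZZ$ be a domain of finite type over $\ZZ$, let
$\shX\to\Spec R$ be smooth and projective with geometrically connected fibers
of dimension $d\geq1$, and let $\shE$ be a vector bundle of rank $r$ on
$\shX$. We write $\shE_0$ for its restriction to the generic fiber and
$\shE_\fop$ for its restriction to the fiber over a closed point $\fop$. As in
\cite{BK}, an \emph{$e$th Frobenius descent} of $\shE_\fop$ is a bundle $\shF$
with $\shE_\fop\cong F^{e*}(\shF)$, where $F$ is the absolute Frobenius. A
sequence $(\fop_n,e_n)_{n\in\NN}$ is a \emph{Frobenius descent sequence} if
$\shE_{\fop_n}$ has an $e_n$th Frobenius descent for every $n$.

For relative curves of genus $g$, Brenner and Kaid \cite[Theorem 3.4]{BK}
proved the implication
\begin{equation}\label{criterion}
e_n-|\kappa(\fop_n)|^c\to\infty\quad\Longrightarrow\quad
\shE_0\text{ is semistable}.
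\end{equation}
Their exponent $c$, computed in \cite[Lemma 3.2]{BK}, has order $r^4g^6$. In
the other direction they derived from Monsky's work on Hilbert-Kunz
multiplicities two examples where $\shE_0$ is not semistable and $e_n$ grows
like $\log|\kappa(\fop_n)|$. They left open whether
$e_n\geq|\kappa(\fop_n)|\to\infty$ can occur for such a bundle
\cite[Section 4]{BK}. Further families in which strong semistability fails at
special points were given by Brenner and St\"abler \cite{BS}, but we know of
no later improvement of \eqref{criterion} or of the logarithmic examples.

Let $c(r,g)$ be the infimum of the real numbers $c\geq0$ such that
\eqref{criterion} holds for all $R$, all relative curves of genus $g$ and all
bundles of rank $r$. Our main result, Theorem \ref{maintheorem}, determines
its order of magnitude in both variables at once: there is an absolute
constant $\varepsilon>0$ with
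\[
\varepsilon r^2g-1\ \leq\ c(r,g)\ \leq\ (r^2-1)(g-1)
\qquad\text{for all }r,g\geq2 .
\]
In particular the examples asked for in \cite{BK} exist. They exist in rank
two if the genus is large, in genus two if the rank is large, and in every odd
residue characteristic. The upper bound, Theorem \ref{positive}, holds for all
$d\geq 1$ if $g$ is the sectional genus. We do not determine the exact value
of $c(r,g)$.

The upper bound refines the repetition argument of \cite{LS},
\cite[Lemma 3.1]{B} and \cite{BK} by means of the Siegel formula. Most of the
work goes into the lower bound. We construct a family of bundles on which an
iterate of the Frobenius acts like one step of a counter, and the bundle
becomes unstable when the counter has run out. The essential point is the size
of the counter. Its number of digits is a fixed fraction of the dimension of
the moduli space, uniformly in the rank and the genus. The idea of
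evaluating formulas by products of elementary matrices is familiar from
complexity theory, see Ben-Or and Cleve \cite{BC}. The passage to small genus
uses a construction of Bogomolov and Tschinkel \cite{BT}.

The paper is organized as follows. In Section \ref{secfinite} we bound, over a
finite field, the number of Frobenius pull-backs needed to destabilize a
bundle. Section \ref{secfamilies} deduces the semistability criterion. In
Section \ref{seccounter} we describe the counter, and in Section
\ref{secbundles} we realize it by vector bundles. Section \ref{secexamples}
contains the counterexamples and the main theorem.

\section{Strong semistability over finite fields}\label{secfinite}

Curves are smooth, projective and geometrically connected. We refer to
\cite{HL} for semistability and for the extremal slopes $\mu_{\max}$ and
$\mu_{\min}$ of the Harder-Narasimhan filtration.

\begin{definition}
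Let $\shG$ be a vector bundle on a curve over a finite field. We denote by
$\tau(\shG)$ the least $n\geq0$ such that $F^{n*}(\shG)$ is not semistable. If
there is none, i.e., if $\shG$ is strongly semistable, we put
$\tau(\shG)=\infty$.
\end{definition}

We collect some standard facts. The second one is the argument of
\cite[Lemma 2.2]{BK}.

\begin{lemma}\label{basic}
Let $\shG$ have rank $r$ and degree zero.
\begin{enumerate}
\item The number $\tau(\shG)$ does not change under extension of the base
field, pull-back along a finite separable morphism of curves, or push-forward
along a finite \'etale morphism of curves. If $\shG$ is filtered with
quotients $\shG_i$ which are bundles of degree zero, then
$\tau(\shG)=\min_i\tau(\shG_i)$.
\item If $\mu_{\max}(F^{e*}(\shG))\leq b$ and $b\geq1$, then
$e\leq\tau(\shG)+\log_2(rb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The three operations commute with $F^*$. The first two preserve and
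reflect semistability by Galois descent of the Harder-Narasimhan filtration.
So does the third, since on a Galois closure the push-forward becomes a direct
sum of \'etale pull-backs of $\shG$. An extension of bundles of degree zero is
semistable exactly if both of them are.

(2) We may assume $\tau=\tau(\shG)\leq e$. Then $F^{\tau*}(\shG)$ has a
subbundle of slope at least $1/r$, and so $b\geq2^{e-\tau}/r$.
\end{proof}

\begin{proposition}\label{upper}
Let $C$ be a curve of genus $g\geq1$ over $\FF_q$ and let $\shG$ be a bundle
of rank $r$ and degree zero on $C$ which is not strongly semistable. Then
\[
\tau(\shG)\leq 7r(3r)^{2g}q^{(r^2-1)(g-1)} .
\]
\end{proposition}

\begin{proof}
The Siegel formula (see \cite{HN}, \cite{GL}) states that for every line
bundle $\shL$
\[
\sum_{\shH}\frac1{|\Aut\shH|}
=\frac{q^{(r^2-1)(g-1)}}{q-1}\prod_{i=2}^r\zeta_C(i),
\]
where $\shH$ runs through the isomorphism classes of bundles of rank $r$ and
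determinant $\shL$. By Weil's theorem
\[
\prod_{i=2}^r\zeta_C(i)\leq
\prod_{i\geq2}\frac{(1+2^{1/2-i})^{2g}}{(1-2^{-i})(1-2^{1-i})}
\leq7\cdot3^{2g}.
\]
A geometrically stable bundle has $q-1$ automorphisms. The group $\Pic^0(C)$
acts by tensor product on the geometrically stable bundles of rank $r$ and
degree zero. The stabilizers consist of $r$-torsion points, so every orbit has
at least $|\Pic^0(C)|/r^{2g}$ elements. Summing over $\shL\in\Pic^0(C)$, we
find that the number of orbits is at most
\[
n(r,q):=7(3r)^{2g}q^{(r^2-1)(g-1)} .
\]

We prove $\tau(\shG)\leq r\,n(r,q)$ by induction on $r$, the case $r=1$ being
empty. Let $j$ be minimal such that $\shG'=F^{j*}(\shG)$ is not geometrically
stable. The $j$ earlier pull-backs lie in different orbits, since otherwise
all pull-backs would be twists of these. Hence $j\leq n(r,q)$, and we are done
if $\shG'$ is not semistable.

Otherwise $\tau(\shG')=\tau(\shH)$ for some Jordan-H\"older factor $\shH$ of
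$\shG'$ over $\FF_q$. Its endomorphism ring is a field $\FF_{q^f}$. Over this
field $\shH$ splits into $f$ conjugate summands of degree zero and of some
rank $r'$, with $fr'\leq r$. If $r'=r$, then $\shG'=\shH$ is geometrically
simple. It is also geometrically polystable, as the socle is Galois invariant.
It is then geometrically stable, which we have excluded. So $r'<r$. Since
$f(r'^2-1)\leq r^2-1$, induction gives
$\tau(\shG')\leq r'n(r',q^f)\leq(r-1)n(r,q)$.
\end{proof}

\section{Deep Frobenius descent in smooth families}\label{secfamilies}

Let $\shX\to\Spec R$ be as in the introduction, and fix an embedding of $\shX$
into a projective space over $R$. Semistability refers to $\O_\shX(1)$. The
\emph{sectional genus} is the genus of a smooth curve cut out on a geometric
fiber by $d-1$ hyperplanes.

\begin{theorem}\label{positive}
Let $g\geq1$ be the sectional genus of $\shX\to\Spec R$ and let $\shE$ be a
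bundle of rank $r$ on $\shX$. Suppose that there is a Frobenius descent
sequence $(\fop_n,e_n)_{n\in\NN}$ for which
\[
e_n\big/|\kappa(\fop_n)|^{(r^2-1)(g-1)}
\]
is unbounded. Then $\shE_0$ is semistable.
\end{theorem}

\begin{proof}
Since the $e_n$ are unbounded, the degree of $\shE$ is divisible by
arbitrarily large prime powers, so it is zero. The $(d-1)$-tuples of linear
forms which cut out a smooth curve form an open subset $U$ of an affine space
over $R$. By Bertini's theorem $U$ meets all fibers. Let $C\to U$ be the
universal curve section. By \cite[Lemma 3.1]{BK} there is a common upper bound
$b\geq1$ for $\mu_{\max}$ of the restrictions of $\shE$ to its fibers.

Assume that $\shE_0$ is not semistable. A saturated destabilizing subsheaf is
a subbundle outside a set of codimension two, which the generic curve section
avoids. Hence $\shE$ is not semistable on the generic fiber of $C\to U$. As
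$U$ is irreducible and semistability is open, $\shE$ is semistable on no fiber
of $C\to U$.

The complement of $U$ is defined by polynomials of degree less than some $q_1$.
So for every closed point $\fop$ the fiber $U_\fop$ has a point over each
extension $K$ of $\kappa(\fop)$ with $|K|\geq q_1$, and we can take
$|K|\leq q_1|\kappa(\fop)|$. We restrict an $e$th Frobenius descent of
$\shE_\fop$ to the corresponding curve. Lemma \ref{basic}(2) and Proposition
\ref{upper} yield
\[
e\leq7r(3r)^{2g}\bigl(q_1|\kappa(\fop)|\bigr)^{(r^2-1)(g-1)}+\log_2(rb).
\]
This contradicts the hypothesis.
\end{proof}

For $g=0$ the same proof shows that unbounded $e_n$ suffice, because
semistable bundles on $\PP^1$ are strongly semistable.

\section{A recursion which stops late}\label{seccounter}

From now on $p$ is an odd prime. For $1\leq M\leq N$ let
\[
\Lambda=\FF_p\langle Y_1^{\pm1},\ldots,Y_M^{\pm1},Y_{M+1},\ldots,Y_N\rangle
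\]
be the free associative algebra on $N$ variables, with the first $M$ of them
inverted. Let $\shA\subseteq\Lambda$ be the smallest $\FF_p$-subspace which
contains $1,Y_1,\ldots,Y_N$ and is stable under $\Psi\mapsto Y_i\Psi Y_i$ and
$\Psi\mapsto Y_i^{-1}\Psi Y_i^{-1}$ for all $i\leq M$. For a Laurent
polynomial in $\zeta$, we denote by $[\ \cdot\ ]_+$ the sum of its terms with
strictly positive exponent.

\begin{definition}
A \emph{program} consists of $M$, $N$ and elements
$\Psi_1,\ldots,\Psi_N\in\shA$. Let $K$ be a finite field of characteristic
$p$. A \emph{state of size $(m,D)$} over $K$ is a tuple $y=(y_1,\ldots,y_N)$
with
\[
y_i=\sum_{j=1}^Dy_{ij}\zeta^j,\qquad y_{ij}\in\Mat_m(K).
\]
It is \emph{regular} if each of $y_1,\ldots,y_M$ is a power of $\zeta$ times
an element of $\GL_m(K)$. The \emph{successor} of a regular state is
$([\Psi_1(y)]_+,\ldots,[\Psi_N(y)]_+)$. A \emph{run of length $T$} is a
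sequence $y^0,\ldots,y^T$ of states of the same size such that $y^n$ is
regular with successor $y^{n+1}$ for $n<T$, and such that the first column of
the first component of $y^T$ is zero.
\end{definition}

We start with a scalar recursion. It is a linear feedback shift register
combined with a test for equality.

\begin{lemma}\label{recursion}
Let $K_0$ be a finite field of characteristic $p$ and let $\ell\geq2$. The
system
\begin{align*}
a_{n+\ell}&=a_n, & b_{n+1}&=(1-\epsilon_n)v_n,\\
\epsilon_{n+\ell}&=\epsilon_n, &
c_{n+1}&=(1-\epsilon_n)c_n+\epsilon_n(b_n+c_na_n),\\
v_{n+\ell}&=b_n+c_na_n, &
h_{n+1}&=(1-\epsilon_n)\bigl(h_n^2-\theta_n(v_n-\epsilon_n)^2\bigr),\\
\theta_{n+1}&=\theta_n, &
\delta_{n+1}&=1-\epsilon_n+\epsilon_n\bigl(h_n^2-\theta_n(v_n-\epsilon_n)^2\bigr)
\end{align*}
for $n\geq0$ has a solution in $K_0$ such that the first index $T$ with
$\delta_T=0$ is $T=\ell(|K_0|^\ell-1)$.
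\end{lemma}

\begin{proof}
Let $\gamma$ generate the multiplicative group of the extension of degree
$\ell$ of $K_0$. Define $v$ by
$\gamma^{\ell+j}=\sum_{i=0}^{\ell-1}v_{j\ell+i}\gamma^i$ for $j\geq0$. For
$n=j\ell+i$ with $0\leq i<\ell$ put $a_n=v_i$ and $c_n=v_{j\ell+\ell-1}$. Put
$b_n=v_{n-1}$ if $i>0$ and $b_n=0$ if $i=0$. Put $\epsilon_n=1$ if $i=\ell-1$
and $\epsilon_n=0$ otherwise. The equation for $v$ expresses multiplication by
$\gamma$, and those for $a,\epsilon,b,c$ follow.

Let $\theta$ be a constant non-square and define $h$ and $\delta$ by the
recursion, with $h_0=0$ and $\delta_0=1$. Then $h_{j\ell}=0$ for all $j$, and
$h_n^2-\theta(v_n-\epsilon_n)^2$ vanishes exactly if $h_n=0$ and
$v_n=\epsilon_n$. So $\delta_n=0$ if and only if $n=(j+1)\ell$ with $j\geq0$
and $v_{j\ell+i}=\epsilon_i$ for $0\leq i<\ell$. The last condition means
$\gamma^{\ell+j}=\gamma^{\ell-1}$, i.e., $\gamma^{j+1}=1$.
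\end{proof}

\begin{proposition}\label{counter}
There are two programs, one for $m=1$ and one for all $m\geq2$, which depend
only on $p$ and have the following property. Let $L\geq1$, let $\ell=Lm^2+1$
and let $q$ be an even power of $p$. Then there is a run of size $(m,2L)$ over
$\FF_q$ of length $\ell(q^{\ell/2}-1)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{recursion} to $K_0=\FF_{\sqrt q}$ and choose
$\kappa\in\FF_q\setminus K_0$. Let $z=\zeta^2$. In terms of the matrix units
$E_{i,j}$ put $J=\sum_{i<m}E_{i,i+1}$, $H=E_{m,1}$ and $E=E_{1,1}=H^tH$. For
$k=i+mj+m^2l$ with $0\leq i,j<m$ and $l\in\ZZ$ put
$\be_k=z^{l+1}E_{i+1,j+1}$. Thus $\be_0=zE$, and $[\be_k]_+$ equals $\be_k$
for $k\geq0$ and $0$ for $k<0$. The operator
\[
S(\Phi)=J\Phi+H\Phi J^t+z^{-1}H\Phi H^t
\]
sends $\be_k$ to $\be_{k-1}$ for all $k$.

The state $y^n$ has the following components. Those in (a), (b) and (c) are
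the first $M$.
\begin{enumerate}
\item[(a)] The first component is $z(1-E+\delta_nE)$.
\item[(b)] There are constant components $\zeta$, $\zeta^L$, $z\kappa$ and
$z(\kappa+1)$. If $m\geq2$, we add $zV$, $zV'$ and $zVV'$ for each
$V\in\{1+J,1+J^t,1+H,1+H^t\}$, where $V'VV'^{-1}=V^2$. Such a $V'$ exists
because $V$ is unipotent and $p$ is odd.
\item[(c)] For each of the eight sequences $s$ we take $z(\kappa+s_nE)$ and
$z(\kappa+1+s_nE)$.
\item[(d)] For $s\in\{a,\epsilon,v\}$ we take
$Z=\sum_{k=0}^{\ell-2}s_{n+1+k}\be_k$ and $Z'=[z^{-1}Z]_+$.
\end{enumerate}
These states have size $(m,2L)$. They are regular for $n<T$, and the first
column of (a) vanishes for $n=T$. It remains to find the program.

Call a sequence $(\Phi^n)_{n<T}$ of Laurent polynomials with matrix
coefficients \emph{available} if $\Phi^n=\Psi(y^n)$ for some $\Psi\in\shA$
which does not depend on $n$, $L$, $q$ or, in the case $m\geq2$, on $m$. Write
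$\langle V\rangle$ for the operator $\Phi\mapsto V\Phi V$. Using
$\langle\zeta\rangle^{\pm1}$ and $\langle\zeta^L\rangle$, we see that
availability is preserved by multiplication with $z^{\pm1}$ and $z^L$. Hence
it is preserved by $\langle V\rangle^{\pm1}$ whenever $zV$ occurs in (b) or
(c).

For $V,V'$ as in (b), the operator
$\langle V'\rangle\langle V\rangle\langle VV'\rangle^{-1}$ is left
multiplication by $V'VV'^{-1}V^{-1}=V$. Its inverse composed with
$\langle V\rangle$ is right multiplication by $V$. So we may multiply on
either side by $J$, $J^t$, $H$, $H^t$ and $E$, and we may apply $S$. This is
also true for $m=1$, where $J=0$ and $H=E=1$. Furthermore
\[
\bigl(\langle\kappa+1+s_nE\rangle-\langle\kappa+s_nE\rangle
-\langle\kappa+1\rangle+\langle\kappa\rangle\bigr)\Phi=s_n(E\Phi+\Phi E).
\]
As $\be_0$ is available and $p\neq2$, it follows that
$f(a_n,\ldots,\delta_n)\be_0$ is available for every fixed polynomial $f$ in
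eight variables over $\FF_p$.

In particular $s_{n+\ell}\be_0$ is available for $s\in\{a,\epsilon,v\}$, and
$s_{n+1}\be_0$ is available for the five other sequences. For
$s\in\{a,\epsilon,v\}$ we have $s_{n+1}\be_0=E(Z-zZ')E$, which is available as
well. The components (a) and (c) of $y^{n+1}$ arise from those of $y^n$ by
adding $(s_{n+1}-s_n)\be_0$ for the appropriate $s$, so they are available.
The components (d) of $y^{n+1}$ are $[\Phi]_+$ and $[z^{-1}\Phi]_+$ for the
available sequence $\Phi=S(Z+z^Ls_{n+\ell}\be_0)$.
\end{proof}

\section{Frobenius pull-backs which follow a program}\label{secbundles}

We fix a program $\Psi_1,\ldots,\Psi_N$. We first encode it in a
$2\times2$ matrix of rational functions on the projective line, with
coefficients in $\Lambda$. This step does not depend on the size of the
states. Tensor products are taken over $\FF_p$.

Let $P=p^{N+2}$, $\Pi=P^p$ and $\FF_P=\FF_p(\beta)$. For $1\leq i\leq N$ let
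$\lambda_i\in\FF_P[x]$ be the additive polynomial of degree less than $P$
whose value at $s\in\FF_P$ is the coefficient of $\beta^{i+1}$ in $s$, with
respect to the basis $1,\beta,\ldots,\beta^{N+1}$. We put
\[
\wp=x^P-x,\qquad
\shB=\Gamma(\PP^1_{\FF_P}\setminus\{\wp=0\},\O),\qquad
\shR=\FF_P[x]/(\wp-1).
\]
The finite ring $\shR$ is a quotient of $\shB$. In $\shR$ we have $x^P=x+1$,
and hence $a^\Pi=a$ for all $a\in\shR$. We use the notation
\[
U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
U^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]
Let $I=\{1,2,\beta\}$. Put
$g_s^0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for
$s\in I$, put $g^0_{2\beta}=U(1)$, and put $g_s^0=1$ for the other
$s\in\FF_P$. Define
\[
g_s=U\Bigl(\sum_i\lambda_i(s)Y_i\Bigr)g_s^0\in\GL_2(\Lambda).
\]
Thus $g_s=g_s^0$ for $s\in I\cup\{0,2\beta\}$, and $g_{\beta^{i+1}}=U(Y_i)$.

Let $l_s\subset\Lambda^2$ be the right submodule spanned by the second column
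of $g_s$. Whenever $\Lambda^2=l_s\oplus l_t$, we denote the projections onto
$l_s$ and $l_t$ by $\pi$ and $\pi'$ and put
\[
G_{s,t}(x)=\Bigl(\frac{x-s}{x-t}\Bigr)^{P-1}\pi+\pi'
\in\GL_2(\shB\otimes\Lambda).
\]
These matrices describe elementary modifications of the trivial bundle at $s$
and $t$. Their images in $\GL_2(\shR\otimes\Lambda)$ have order dividing
$\Pi-1$. Let $\Gamma$ be the group generated by these images.

\begin{lemma}\label{group}
The group $\Gamma$ contains $U(a\Psi)$ for all $a\in\shR$ and $\Psi\in\shA$.
\end{lemma}

\begin{proof}
For $s\neq t$ let $\rho_{s,t}\in\shR^\times$ be the image of
$((x-s)/(x-t))^{P-1}$. Then
\[
\rho_{s,t}=\frac{1+(x-s)^{-1}}{1+(x-t)^{-1}},\qquad
\rho_{s,t}-1=\frac{s-t}{(x-s)(x-t+1)}\in\shR^\times .
\]
Consider the subring generated by the $\rho_{0,t}$ with $t\in I$. Being
finite, it contains the inverse of each of its elements which is a unit in
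$\shR$. So it contains $x^2$ and $x(x-1)$, and hence $x$. By the formula for
$\rho_{0,\beta}$ it also contains $x-\beta$. Thus it equals $\shR$. Now
$\Gamma$ contains $G_{0,t}=\diag(1,\rho_{0,t})$ for $t\in I$. Conjugation by
these matrices shows that
\[
\{\Phi:U(\Phi)\in\Gamma\}\quad\text{and}\quad\{\Phi:U^-(\Phi)\in\Gamma\}
\]
are $\shR$-submodules of $\shR\otimes\Lambda$.

Let $Y\in\{1,Y_1,\ldots,Y_N\}$ and choose $s$ with $g_s=U(Y)$. In $\Gamma$ we
have $G_{s,1}=U(Y)\diag(1,\rho_{s,1})U(-Y)$ and
\[
G_{s,1}^{-1}G_{0,1}^{-1}G_{s,1}G_{0,1}
=U\bigl((\rho_{0,1}-1)(\rho_{s,1}-1)Y\bigr).
\]
Hence $U(\shR Y)\subseteq\Gamma$. If $Y\in\{1,Y_1,\ldots,Y_M\}$, then
$G_{0,s}$ is defined. It equals $U^-(Y^{-1})\diag(1,\rho_{0,s})U^-(-Y^{-1})$,
and
\[
G_{0,1}G_{0,s}G_{0,1}^{-1}G_{0,s}^{-1}
=U^-\bigl((\rho_{0,1}-1)(1-\rho_{0,s})Y^{-1}\bigr).
\]
For these $Y$ the group $\Gamma$ therefore contains
\[
U(Y)U^-(-Y^{-1})U(Y)=\begin{pmatrix}0&Y\\-Y^{-1}&0\end{pmatrix}.
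\]
So it contains $\diag(Y_i,Y_i^{-1})$ for $i\leq M$. This matrix conjugates
$U(\Phi)$ into $U(Y_i\Phi Y_i)$, and the lemma follows from the definition of
$\shA$.
\end{proof}

In the next lemma $O((x-s)^k)$ stands for a matrix with entries in
$(x-s)^k\O_{\PP^1,s}\otimes\Lambda$.

\begin{lemma}\label{matrix}
There are $A\in\GL_2(\shB\otimes\Lambda)$ and integers $d_s,d_s'\geq0$ for
$s\in\FF_P$ such that, with $\Delta_s(t)=\diag(t^{d_s},t^{-d_s'})$, the
following hold.
\begin{enumerate}
\item The image of $A$ in $\GL_2(\shR\otimes\Lambda)$ is
$U\bigl(\sum_i\lambda_i(x)(\Psi_i-Y_i)\bigr)$.
\item $A\,g_s\,\Delta_s(x-s)=g_s+O(x-s)$ for all $s\in\FF_P$.
\item $\sum_sd_s=\sum_sd'_s$ and $d_0'>\sum_{s\neq\beta^2}d_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{frame at $s$} is a matrix $g_sU^-(\Phi)$ with $\Phi\in\Lambda$. Let
frames $f_s$ at all $s\in\FF_P$ be given. Since $a^{P-1}=1$ for
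$a\in\FF_P^\times$, we have
\begin{align*}
G_{s,t}\,f_s\,\diag(1,(x-s)^{1-P})&=f_s'+O(x-s),\\
G_{s,t}\,f_t\,\diag((x-t)^{P-1},1)&=f_t'+O(x-t),\\
G_{s,t}\,f_a&=f_a+O(x-a)\qquad(a\neq s,t).
\end{align*}
Here $f'_s$ is the unique frame at $s$ with first column in $l_t$, and $f_t'$
is the unique frame at $t$ with first column in $l_s$. In this way each
$G_{s,t}$ transforms a system of frames into a new one.

By Lemma \ref{group} the matrix in (1) is the image of a product
$G_k\cdots G_1$ of matrices $G_{s,t}$. We may insert $\Pi-1$ consecutive
copies of any $G_{s,t}$ without changing this image. So we may assume that
$G_1=G_{0,\beta^2}$. We may also assume that the sequence $G_1,\ldots,G_k$
ends with copies of $G_{s,1}$ for all $s\notin I$, followed by copies of
$G_{0,t}$ for all $t\in I$. Starting from $f_s^0=g_s$ we obtain frames $f_s^j$
and diagonal matrices $\Delta_s^j$ with
\[
G_j(x)\,f_s^{j-1}\,\Delta_s^j(x-s)=f_s^j+O(x-s).
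\]
The choice of the last factors ensures that $f_s^k=g_s$ for all $s$.

If $\Pi_j$ is a power of $\Pi$, then the substitution $x\mapsto x^{\Pi_j}$
preserves $\shB$, induces the identity on $\shR$, and sends $x-s$ to
$(x-s)^{\Pi_j}$. Put $A_{k+1}=\Theta_s^{k+1}=1$, and for $j=k,\ldots,1$ put
\[
A_j=A_{j+1}G_j(x^{\Pi_j}),\qquad
\Theta_s^j=\Delta_s^j\bigl((x-s)^{\Pi_j}\bigr)\Theta_s^{j+1}.
\]
If $\Pi_j$ is large enough compared with $\Pi_{j+1},\ldots,\Pi_k$, then by
descending induction
\[
A_jf_s^{j-1}\Theta_s^j
=A_{j+1}\bigl(f_s^j+O((x-s)^{\Pi_j})\bigr)\Theta_s^{j+1}=g_s+O(x-s).
\]
We take $A=A_1$ and $\Delta_s(x-s)=\Theta_s^1$, which gives (1) and (2). A
factor $G_j=G_{s,t}$ contributes $(P-1)\Pi_j$ to $d_s'$ and to $d_t$, and
nothing else. So (3) holds if $\Pi_1$ is large enough.
\end{proof}

We fix these data and a power $W$ of $\Pi$ with $W\geq d_s+d_s'$ for all $s$.
For a power $Q$ of $\Pi$ let $X_Q$ be the curve over $\FF_P$ given by
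\[
w^{Q-1}=u,\qquad u=\frac{\wp}{\wp-1}.
\]
It is a tame cover of the $x$-line, totally ramified over the $2P$ zeros and
poles of $u$ and unramified elsewhere. So its genus is $(P-1)(Q-2)$. The
function $w$ has a simple zero over each $s\in\FF_P$, which we call $s$ again,
and it has $P$ simple geometric poles, which lie over $\wp=1$. The functions
$x-s$ and $\wp-1$ have order $Q-1$ at the respective points. Let $X_Q^\circ$ be
the complement of the zeros and poles of $w$. Let $F_Q$ be the iterate of $F$
which raises functions to the $Q$th power.

We now work over a finite field $K\supseteq\FF_P$, and we read $2\times2$
matrices as block matrices with blocks of size $m$. Given matrices $h_s$ for
$s\in\FF_P$ and $h$ in $\GL_{2m}(K(X_Q))$, let
\[
\shV(h_s;h)\subset K(X_Q)^{2m}
\]
be the bundle whose stalks are $h_s\O^{2m}$ at $s$, $h\O^{2m}$ at the poles of
$w$, and $\O^{2m}$ on $X_Q^\circ$. Its pull-back under $F_Q$ is obtained by
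raising all entries of $h_s$ and $h$ to the $Q$th power. Multiplying all $h_s$
and $h$ on the left by one element of $\GL_{2m}(\O(X_Q^\circ))$ gives an
isomorphic bundle. By the choice of $W$ we have, for
$f,f'\in\GL_{2m}(\O_s)$ and $k\geq1$,
\begin{equation}\label{congruence}
f\equiv f'\bmod w^{kW}\quad\Longrightarrow\quad
f\Delta_s(w^k)\O_s^{2m}=f'\Delta_s(w^k)\O_s^{2m}.
\end{equation}

We identify $\zeta$ with $w^W$. To a state $y$ of size $(m,D)$ over $K$ we
attach the bundle
\[
\shG_y=\shV\bigl(g_s^0\Delta_s(w);\,U(\xi_y)\bigr),\qquad
\xi_y=\sum_i\lambda_i(x)y_i .
\]
It has rank $2m$, and it has degree zero by Lemma \ref{matrix}(3). Let
$\sigma y$ be the state obtained by raising all entries of all $y_{ij}$ to the
$Q$th power. Since the program is defined over $\FF_p$, the map $\sigma$
commutes with taking successors.

Pulling back multiplies the pole order of $\xi_y$ by $Q$. The next lemma shows
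that a change of basis makes this pole order small again, and that it places
the state at the zeros of $w$, where Lemma \ref{matrix}(2) can be applied. It
allows $D$ to be proportional to the genus.

\begin{lemma}\label{refresh}
Let $WD<Q$, let $y$ be a state of size $(m,D)$ and put $\tilde y=\sigma y$.
There is an $\eta\in\zeta\Mat_m(K)[\zeta]$ of degree at most $D$ in $\zeta$
such that
\begin{equation}\label{normalform}
F_Q^*(\shG_y)\cong
\shV\bigl(g_s(\tilde y)\Delta_s(w^Q);\,U(\xi_{\tilde y}+\eta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $1\leq j\leq D$ put $\phi_{ij}=\lambda_i(x)w^j$. We have
$\lambda_i(x)^Q-\lambda_i(x)=\lambda_i(x^Q-x)$. This is a polynomial
$\chi_i(\wp)$ in $\wp$, because $x^Q-x=\wp+\wp^P+\ldots+\wp^{Q/P}$. Hence
\[
\phi_{ij}^Q-\phi_{ij}=w^j\bigl(\lambda_i(x)(u^j-1)+\chi_i(\wp)u^j\bigr).
\]
The function $\lambda_i(x)(u^j-1)$ is regular at $x=\infty$, since
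$u-1=1/(\wp-1)$ and $\deg\lambda_i<P$. The function $\chi_i(\wp)u^j$ is a
rational function of $\wp$. So there is a polynomial $\psi_{ij}$ over $\FF_P$
with $\psi_{ij}(0)=0$ such that $\chi_i(\wp)u^j-\psi_{ij}(\wp)$ is regular at
$x=\infty$. It follows that
\[
b_{ij}=\phi_{ij}-\phi_{ij}^Q+w^j\psi_{ij}(\wp)
\]
is regular on $X_Q^\circ$. As $1\leq j\leq Q-1$, it satisfies
\begin{align*}
b_{ij}&\equiv\lambda_i(s)w^j\bmod w^Q\O_s&&\text{at }s,\\
\phi_{ij}^Q+b_{ij}&\equiv\phi_{ij}+\psi_{ij}(1)w^j\bmod\O
&&\text{at the poles of }w.
\end{align*}

The polynomial $\lambda_i^W-\lambda_i$ is divisible by $\wp-1$, and
$WD\leq Q-1$. So at the poles of $w$ we have
$\xi_y\equiv\sum y_{ij}\phi_{ij}^W\bmod\O$, and likewise for $\tilde y$.
Therefore
\[
F_Q^*(\shG_y)=\shV\Bigl(g_s^0\Delta_s(w^Q);\,
U\Bigl(\sum\tilde y_{ij}\phi_{ij}^{QW}\Bigr)\Bigr).
\]
We multiply by $U(B)$, where $B=\sum\tilde y_{ij}b_{ij}^W$, and use the $W$th
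powers of the two congruences. At $s$ we have
$B\equiv\sum_i\lambda_i(s)\tilde y_i\bmod w^{QW}$, so \eqref{congruence} gives
the asserted stalk. At the poles of $w$ we get the asserted stalk with
$\eta=\sum\tilde y_{ij}\psi_{ij}(1)\zeta^j$.
\end{proof}

\begin{proposition}\label{simulation}
There is a constant $\alpha$, depending only on $p$ and the program, such that
the following holds for all $Q\geq\alpha D$ and all states $y$ of size
$(m,D)$.
\begin{enumerate}
\item If $y$ is regular and its successor $y'$ has size $(m,D)$, then
$F_Q^*(\shG_y)\cong\shG_{\sigma y'}$.
\item If the first column of $y_1$ is zero, then $F_Q^*(\shG_y)$ is not
semistable.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=U\bigl(\sum_i\lambda_i(x)(\Psi_i-Y_i)\bigr)A'$. By Lemma
\ref{matrix}(1), the matrix $A'-1$ is divisible by $\wp-1$ at the points where
$\wp=1$. Let $k$ bound the lengths of the words in the variables and their
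inverses which occur in $A'$, in the $g_s$ and in the $Ag_s$. The value of
such a word at a regular state of size $(m,D)$ is a Laurent polynomial in $w$
with exponents between $-kWD$ and $kWD$. We take $\alpha=(k+P+3)W$ and work
with the right-hand side of \eqref{normalform}.

(1) We multiply by $A(\tilde y)$, which lies in $\GL_{2m}(\O(X_Q^\circ))$. At
$s$, Lemma \ref{matrix}(2) shows that
$A(\tilde y)g_s(\tilde y)\Delta_s(x-s)-g_s(\tilde y)$ has order at least
$Q-1-kWD\geq W$. Moreover $g_s(\tilde y)\equiv g_s^0\bmod w^W$, as states have
no constant terms. Now $w^Q=uw$ equals $(x-s)w$ up to a unit. So
\eqref{congruence} gives
\[
A(\tilde y)g_s(\tilde y)\Delta_s(w^Q)\O_s^{2m}=g_s^0\Delta_s(w)\O_s^{2m}.
\]

At a pole of $w$ the matrix
$U(-\xi_{\tilde y}-\eta)A'(\tilde y)U(\xi_{\tilde y}+\eta)-1$ has order at
least $Q-1-(k+2)WD>0$. Hence $A'(\tilde y)$ preserves the stalk, and the new
stalk is
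\[
U\Bigl(\sum_i\lambda_i(x)\Psi_i(\tilde y)+\eta\Bigr)\O^{2m}
=U(\xi_{\sigma y'}+\eta)\O^{2m}.
\]
The equality holds because the powers $\zeta^j$ with $j\leq0$ are regular at
this point. Finally we multiply by $U(-\eta)$. This removes $\eta$ at the
poles, and by \eqref{congruence} it does not change the stalks at the zeros of
$w$. We arrive at $\shG_{\sigma y'}$.

(2) Let $v\in K^{2m}$ be the first basis vector of the second block. It is
fixed by $g_0=1$ and by $g_{\beta^2}(\tilde y)=U(\tilde y_1)$. So the stalk at
$0$ contains $w^{-Qd_0'}v$, and the stalk at $\beta^2$ contains $v$. The stalk
at any other $s$ contains $w^{Qd_s}v$. At a pole of $w$, where $w^{-1}$ is a
local parameter, the stalk contains $w^{-WD}v$. By Lemma \ref{matrix}(3), the
line subbundle generically spanned by $v$ has degree at least
\[
Q\Bigl(d_0'-\sum_{s\neq\beta^2}d_s\Bigr)-PWD\geq Q-PWD>0.\qedhere
\]
\end{proof}

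\section{Counterexamples and the optimal exponent}\label{secexamples}

We first show that the exponent in Proposition \ref{upper} is optimal up to a
constant factor.

\begin{theorem}\label{lower}
For every odd prime $p$ there is an $\varepsilon_p>0$ with the following
property. Let $r,g\geq2$ and $\varepsilon_pr^2g\geq1$. Then there is a curve
$C$ of genus $g$ over a finite field $\FF_{q_0}$ of characteristic $p$ such
that, for every power $q$ of $q_0$, there is a bundle $\shG$ of rank $r$ and
degree zero on $C_{\FF_q}$ with
\[
q^{\varepsilon_pr^2g}\leq\tau(\shG)<\infty .
\]
\end{theorem}

\begin{proof}
We use the two programs of Proposition \ref{counter}. The constants $P$, $\Pi$
and $\alpha$ refer to the program which belongs to the value of $m$ at hand,
and in the end we take the worse of the two resulting estimates. We enlarge
$\FF_{q_0}$ whenever this is needed to define a cover.

\emph{The curves $X_Q$.} Let $Q\geq2\alpha$ and
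$L=\lfloor Q/(2\alpha)\rfloor\geq Q/(4\alpha)$. Let $q$ be a power of $P^2$
and let $y^0,\ldots,y^T$ be the run of size $(m,2L)$ given by Proposition
\ref{counter}. Put $\shG=\shG_{y^0}$. By Proposition \ref{simulation} we have
$(F_Q^T)^*(\shG)\cong\shG_{\sigma^Ty^T}$, and the pull-back of this bundle
under $F_Q$ is not semistable. So $\tau(\shG)<\infty$.

All $\shG_y$ with $y$ of size $(m,2L)$ are subsheaves of $\shL^{\oplus2m}$ for
one line bundle $\shL$ on $X_Q$ which does not depend on $q$. By Lemma
\ref{basic}(2), the difference $T-\tau(\shG)$ is therefore bounded above
independently of $q$. As $T\geq2q^{Lm^2/2}-2$, we get for large $q$
\begin{equation}\label{basicexample}
q^{m^2Q/(8\alpha)}\leq\tau(\shG)<\infty .
\end{equation}

\emph{Large genus.} Let $g_0$ be at least $4\alpha P\Pi^2$ for both programs,
and let $g\geq g_0$. Put $m=\lfloor r/2\rfloor\geq r/3$ and let $Q$ be the
largest power of $\Pi$ with $2PQ\leq g$. Then $Q>g/(2P\Pi)\geq2\alpha$. Since
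$g$ is at least twice the genus of $X_Q$, there is a ramified double cover
$C\to X_Q$ of genus $g$. We pull back $\shG$ to $C$, and we add $\O_C$ if $r$
is odd. By Lemma \ref{basic}(1) this does not change $\tau$. The exponent in
\eqref{basicexample} is at least $r^2g/(144\alpha P\Pi)$.

\emph{Small genus.} Let $2\leq g<g_0$. We fix one curve $X=X_Q$ with
$Q\geq2\alpha$ for the program belonging to $m\geq2$. We need a curve $C$ of
genus $g$ with an \'etale cover which dominates $X$. The following
construction is due to Bogomolov and Tschinkel \cite{BT}. We repeat it because
they assume $p\geq5$.

We work over $\overline{\FF}_p$. Let $C\to Z$ be a double cover of an elliptic
curve which is branched in $2g-2$ points, one of them being the origin. Choose
a map $Z\to\PP^1$ of degree two. As $p\neq2$, there is a separable map
$X\to\PP^1$ whose ramification indices are at most two
\cite[Proposition 8.1]{F}. The points of $Z$ over its branch points are
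rational over some finite field. So they are killed by the \'etale isogeny
$\varphi=1-\mathrm{Fr}$, where $\mathrm{Fr}$ is the Frobenius endomorphism of
$Z$ over that field. The curve $C'=C\times_{Z,\varphi}Z$ is \'etale over $C$.
Its second projection, composed with $Z\to\PP^1$, has even ramification index
at all points over the branch points of $X\to\PP^1$. By Abhyankar's lemma the
normalization $C''$ of a component of $C'\times_{\PP^1}X$ is \'etale over
$C'$. So $C''$ is \'etale over $C$, say of degree $f$, and it maps separably
onto $X$.

Let $r\geq4f$ and put $m=\lfloor r/(2f)\rfloor\geq\max(2,r/(4f))$. We pull
back $\shG$ from $X$ to $C''$, push it forward to $C$, and add a trivial
bundle of rank $r-2mf$. The result has rank $r$ and degree zero, and $\tau$ is
unchanged by Lemma \ref{basic}(1). As there are only finitely many $g<g_0$,
the exponent in \eqref{basicexample} is again at least a fixed positive
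multiple of $r^2g$.

Only finitely many pairs $(r,g)$ remain. For small $\varepsilon_p$ they are
excluded by the condition $\varepsilon_pr^2g\geq1$.
\end{proof}

It remains to put the unstable pull-backs into one arithmetic family.

\begin{lemma}\label{lifting}
Fix $r,g\geq2$. For $n\in\NN$ let $C_n$ be a curve of genus $g$ over a finite
field $K_n$, and let $\shH_n$ be a bundle of rank $r$ and degree zero on $C_n$
which is not semistable. Assume that $\mu_{\max}(\shH_n)-\mu_{\min}(\shH_n)$
is bounded. Then there are a domain $R\supseteq\ZZ$ of finite type, a relative
curve $C\to\Spec R$ and a bundle $\shE$ on $C$ such that $\shE_0$ is not
semistable, and such that for infinitely many $n$ there is a closed point
$\fop_n$ with
\[
(\kappa(\fop_n),C_{\fop_n},\shE_{\fop_n})\cong(K_n,C_n,\shH_n).
\]
\end{lemma}

\begin{proof}
Let $\shF_n\subset\shH_n$ be the maximal destabilizing subbundle and let
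$\shF_n'$ be the quotient. After passing to a subsequence their ranks and
degrees are constant. Put $\O(1)=\omega^{\otimes3}$. As the slopes are
bounded, there is a $k$ such that all $\shF_n(k)$ and $\shF_n'(k)$ are
globally generated with vanishing $H^1$. Let $a$ and $a'$ be the dimensions of
their spaces of sections.

The Hilbert scheme $H$ of smooth tricanonically embedded curves of genus $g$
is smooth and of finite type over $\ZZ$ \cite[Corollary 1.7]{DM}. Let $H'\to H$
be the open subscheme of a product of relative Quot schemes which parameterizes
pairs of locally free quotients $\O(-k)^a\to\shF$ and $\O(-k)^{a'}\to\shF'$ of
the given ranks and degrees with $H^1(\shF(k))=H^1(\shF'(k))=0$. Denote the
kernels by $\shK$ and $\shK'$. Their duals are quotients of sums of copies of
$\O(k)$. So on every fiber
\[
\Ext^1(\shK,\shF)=\Ext^1(\shK',\shF')=\Ext^1(\shK',\shF)=0 .
\]
Hence $H'$ is smooth over $H$, and the spaces $\Hom(\shK',\shF)$ form a vector
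bundle $H''\to H'$. Push-out gives an extension $\shE$ of $\shF'$ by $\shF$ on
the universal curve over $H''$. It is semistable on no fiber, because
$\deg\shF>0=\deg\shE$.

The map $\Hom(\shK',\shF)\to\Ext^1(\shF',\shF)$ is surjective, since
$H^1(\shF(k))=0$. So each pair $(C_n,\shH_n)$ comes from a $K_n$-valued point
of $H''$. Together with a generator of $K_n$ over its prime field, this gives
a closed point of $H''\times\mathbb{A}^1$ with residue field $K_n$. This
scheme is smooth and of finite type over $\ZZ$. It is therefore covered by
finitely many open sets $\Spec R$ with domains $R\supseteq\ZZ$, and one of
them contains these points for infinitely many $n$.
\end{proof}

\begin{theorem}\label{maintheorem}
Let $r,g\geq2$.
\begin{enumerate}
\item Let $p$ be an odd prime and assume $\varepsilon_pr^2g\geq1$. Then there
are a domain $R\supseteq\ZZ$ of finite type, a relative curve $C\to\Spec R$ of
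genus $g$, a bundle $\shE$ of rank $r$ on $C$ and a Frobenius descent sequence
$(\fop_n,e_n)_{n\in\NN}$ of residue characteristic $p$ such that $\shE_0$ is
not semistable and
\[
e_n\geq|\kappa(\fop_n)|^{\varepsilon_pr^2g},\qquad
|\kappa(\fop_n)|\to\infty .
\]
\item With the absolute constant $\varepsilon=\varepsilon_3$ we have
\[
\varepsilon r^2g-1\leq c(r,g)\leq(r^2-1)(g-1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\shG_n$ be the bundle of Theorem \ref{lower} for $q=q_0^n$, $n\geq1$.
Put $e_n=\tau(\shG_n)\geq1$ and $\shH_n=F^{e_n*}(\shG_n)$. This bundle is not
semistable, but it is the Frobenius pull-back of a semistable bundle. For such
bundles one has $\mu_{\max}-\mu_{\min}\leq(r-1)(2g-2)$, by a theorem of
Shepherd-Barron \cite{SB} and Sun \cite[Theorem 3.1]{S}. So Lemma
\ref{lifting} applies and gives the assertion.

(2) If $c>(r^2-1)(g-1)$, then for every constant $a$ the function
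$aq^{(r^2-1)(g-1)}-q^c$ of $q\geq1$ is bounded above. So the hypothesis of
\eqref{criterion} implies that of Theorem \ref{positive}, which proves the
upper bound. If $\varepsilon r^2g\geq1$, then (1) shows that \eqref{criterion}
fails for all $c<\varepsilon r^2g$. Otherwise the lower bound is negative and
there is nothing to prove.
\end{proof}

\begin{remark}
The examples extend to every relative dimension $d$. Pull back $\shE$ to
$C\times\PP^{d-1}$, embedded by $\O_C(1)\boxtimes\O(1)$. A smooth curve
section of this scroll maps isomorphically onto a fiber of $C\to\Spec R$, so
the sectional genus is $g$. The descent data and the destabilizing subbundle
pull back as well. Hence the exponent in Theorem \ref{positive} has the right
order of magnitude for all $d$.
\end{remark}

\begin{remark}
Our constant $\varepsilon$ is very small, and the lower bound says nothing for
finitely many pairs $(r,g)$. For instance, we do not know whether $c(2,2)>0$.
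Like the logarithmic examples in \cite{BK}, our descent sequences have
constant residue characteristic. We do not know whether a smaller exponent
suffices when the residue characteristics tend to infinity.
\end{remark}

\end{document}
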